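\documentclass[12pt]{amsart}
\usepackage{a4wide,mathtools,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\H}{\mathbb H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\W}{\mathsf W}
\newcommand{\T}{\mathsf T}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\sgn}{sgn}
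\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Ei}{Ei}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Shintani theta lifts of polar harmonic Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the regularized Shintani theta lift to polar harmonic Maass forms of weight $2k+2$ ($k\ge0$) for congruence subgroups, with no restriction on the order or the position of the singularities, and we compute its Fourier expansion. The lift completes the generating series of traces of cycle integrals to a form of weight $3/2+k$. Apart from a known obstruction at the cusps in weight $2$, this series is mock modular if and only if finitely many theta functions attached to the singularities vanish. Otherwise the traces stay away from the coefficients of every mock modular form in mean square, with an optimal exponent. In level one, a single pole of the $\xi$-image in the upper half-plane rules out mock modularity for every twist.
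\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Shintani theta lift}
Shintani \cite{Sh} proved that the traces of cycle integrals of a cusp form of weight $2k+2$ are the coefficients of a cusp form of weight $3/2+k$. In the introduction we take $\Gamma=\SL_2(\Z)$. General congruence subgroups are treated from Section~\ref{s:prelim} on.

Let $\Delta$ be a fundamental discriminant with $(-1)^{k+1}\Delta>0$. Let $\chi_\Delta$ be the genus character of \cite{GKZ}, taken to be zero on forms whose discriminant is not $\Delta$ times a discriminant. We write $\cQ_D$ for the set of integral binary quadratic forms $Q=[a,b,c]$ of discriminant $D$, and we put $Q(z)=az^2+bz+c$ and $p_z(Q)=(a|z|^2+bx+c)/y$. The Shintani lift of $G$ is
\[
I_\Delta(G,\tau)=2\sqrt{\frac v{|\Delta|}}\int_{\Gamma\backslash\H}G(z)\sum_{D\in\Z}\sum_{Q\in\cQ_{|\Delta|D}}\chi_\Delta(Q)Q(z)^{k+1}e^{-4\pi vp_z(Q)^2/|\Delta|}q^D\,d\mu(z),
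\]
where $z=x+iy$, $\tau=u+iv$, $q=e(\tau)=e^{2\pi i\tau}$ and $d\mu=dx\,dy/y^2$. For a cusp form $G$ its coefficients are the traces
\[
\tr_\Delta(G,D)=\sum_{Q\in\cQ_{|\Delta|D}/\Gamma}\chi_\Delta(Q)\int_{\Gamma_Q\backslash C_Q}G(z)Q(z)^k\,dz,\qquad C_Q=\{z:p_z(Q)=0\}.
\]

Bringmann, Guerzhoy and Kane \cite{BGK} extended the lift to weakly holomorphic forms. Alfes-Neumann and Schwagenscheidt \cite{ANS} showed that the regularized lift of a harmonic Maass form is a harmonic Maass form whose holomorphic part generates the regularized traces. They proposed to extend this to meromorphic modular forms and to polar harmonic Maass forms. Differentials of the third kind were treated by Bruinier, Funke, Imamo\=glu and Li \cite{BFIL}, and meromorphic cusp forms of level one by Alfes-Neumann, Bringmann and Schwagenscheidt \cite{ABS}. In another direction, Li and Zemel \cite{LZ} lifted nearly holomorphic forms. To our knowledge the polar harmonic case has remained open.

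A polar harmonic Maass form $G$ (see \cite{BK}) is defined like a harmonic Maass form, except that it may have singularities of finite order at finitely many points of $\Gamma\backslash\H$. Then $F=\xi_{2k+2}G=2iy^{2k+2}\overline{\partial G/\partial\bar z}$ is meromorphic of weight $-2k$. In the coordinate $\zeta=(z-\varrho)/(z-\bar\varrho)$ at $\varrho\in\H$ we have
\begin{equation}\label{e:local}
G=M+M_1\log|\zeta|^2+\bar\zeta^{-j}M_2,
\end{equation}
with $M$ meromorphic, $M_1$ holomorphic and $M_2$ real analytic. We record the singularity by the finitely many nonzero numbers $c_\varrho(n)$, $n\in\Z$, given by
\begin{equation}\label{e:c}
\begin{split}
M&=(2i\zeta')^{k+1}\sum_{n\le k}c_\varrho(n)\zeta^{n-k-1}+O(1),\\
F&=(2i\zeta')^{-k}\sum_{n>k}\overline{c_\varrho(n)}\zeta^{k-n}+O(1),
\end{split}
\end{equation}
where $\zeta'=d\zeta/dz$. The coefficients with $n>k$ produce the logarithmic and antiholomorphic singularities, which do not occur for meromorphic forms.

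\begin{thm}\label{t:A}
Let $G$ be a polar harmonic Maass form of weight $2k+2$. The regularized lift $I_\Delta(G,\tau)$ exists, is smooth, has weight $3/2+k$ for $\Gamma_0(4)$ and satisfies the plus space condition. Its Fourier expansion consists of
\[
f_{\Delta,G}(\tau)=\sum_{D\ge0}\tr_\Delta(G,D)q^D,
\]
of harmonic terms given by the residues of $F(z)Q(z)^{-k-1}$ at CM points and by the coefficients of $F$ at the cusp, and of an explicit series of error functions for each nonzero $c_\varrho(n)$.
\end{thm}

The singularities may lie on the geodesics or at CM points. The full expansion, including the definition of the trace of index $0$, is given in Theorem~\ref{t:fourier}.

\subsection{Mock modularity of the traces}
Our second main result says exactly for which $G$ the conclusions of \cite{ANS} persist. A mock modular form is the holomorphic part $H^+=\sum c_H^+(D)q^D$ of a harmonic Maass form $H$. As in \cite{ANS}, we allow $\xi H$ to have poles at the cusps.

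\begin{thm}\label{t:B}
Let $G$ be a polar harmonic Maass form of weight $2k+2$.
\begin{enumerate}
\item The series $f_{\Delta,G}$ is mock modular of weight $3/2+k$ for $\Gamma_0(4)$ if and only if
\begin{equation}\label{e:star}
F\text{ has no poles in }\H,\quad\text{and}\quad c_\varrho(n)=-c_{-\bar\varrho}(-n)\ \text{ for all }\varrho\in\H,\ |n|\le k.
\end{equation}
\item If \eqref{e:star} fails, then for every harmonic Maass form $H$ of weight $3/2+k$ for any $\Gamma_1(N)$ we have
\[
\sum_{D>0}\big|\tr_\Delta(G,D)-c_H^+(D)\big|^2e^{-D/X}\gg X^{3/2+k}\qquad(X\to\infty).
\]
\item The lift $I_\Delta(G,\tau)$ is harmonic if and only if, for all $\varrho\in\H$, we have $c_\varrho(0)=-c_{-\bar\varrho}(0)$ and $c_\varrho(n)=0$ for $n\ne0$.
\end{enumerate}
\end{thm}

These conditions do not involve $\Delta$. In particular, the traces for any single twist determine the poles and principal parts of $\xi_{2k+2}G$ in $\H$, even if they are only known up to errors $o(D^{k/2+1/4})$. Theorem~\ref{t:crit} gives the criterion in arbitrary level. The exponent in (2) cannot be improved.

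\begin{thm}\label{t:C}
If $G$ decays exponentially at the cusp and $c_\varrho(0)=0$ for all $\varrho$, then $X^{-3/2-k}\sum_{D\le X}|\tr_\Delta(G,D)|^2$ has a finite limit. The limit is positive if \eqref{e:star} fails.
\end{thm}

This is an analogue, for singular test functions, of the variance theorem of Luo, Rudnick and Sarnak \cite{LRS}.

The Fourier expansion rests on the Laplace preimage of the Shintani kernel found in \cite{ANS}, which we rewrite as a differential form. The principal values at the singularities follow \cite{BFIL,ABS}. For Theorem~\ref{t:B} we transform the generating series to all cusps with denominator of size $T$ and average. For a mock modular form, a derivative of the limit is analytic at $\tau=\infty$, up to a power of $\tau$. For the traces of $G$, Poisson summation expresses the limit through a Fourier coefficient of the theta lift, continued to complex $v$. The error functions in this coefficient are incompatible with analyticity at $\infty$.

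\subsection{Outline of the work}
Section~\ref{s:prelim} fixes the notation, and Section~\ref{s:cycle} defines the regularized cycle integrals. The theta functions and the lift are introduced in Sections~\ref{s:theta} and~\ref{s:lift}, and the Fourier expansion is computed in Section~\ref{s:fourier}. Section~\ref{s:mock} proves the criterion for mock modularity, which is made explicit in level one in Section~\ref{s:one}. Section~\ref{s:var} treats the mean square.

\section{Preliminaries}\label{s:prelim}

Throughout, $k\ge0$ is an integer and $\lambda=3/2+k$.

\subsection{Quadratic forms and geodesics}
Let $V$ be the space of real binary quadratic forms, with a fixed norm $|\cdot|$, and let $\cQ$ be the lattice of integral forms. Let $D(Q)=(Q,Q)$ be the discriminant. For each $z\in\H$ the linear forms $w=w_z(Q)=Q(z)/y$ and $p=p_z(Q)$ identify $V$ with $\C\times\R$, and $D=|w|^2-p^2$. The measure $dQ=d^2w\,dp$ is independent of $z$. For fixed $Q$ we have
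\begin{equation}\label{e:dp}
dp_z(Q)\wedge dz=Q(z)\,d\mu .
\end{equation}
For $D>0$ we orient $C_Q$ as the boundary of $\{p_z(Q)<0\}$. For $D<0$ we write $z_Q$ for the root of $Q$ in $\H$. If $(w,p)$ are the coordinates of $Q$ at $\varrho$, then
\begin{equation}\label{e:disc}
2i\zeta'Q(z)=w-2p\zeta+\bar w\zeta^2,\qquad p_z(Q)=\frac{p(1+|\zeta|^2)-\bar w\zeta-w\bar\zeta}{1-|\zeta|^2}.
\end{equation}

\subsection{Lattices and cusps}
Let $\Gamma\subseteq\SL_2(\Z)$ be a congruence subgroup containing $-1$, and $\overline\Gamma=\Gamma/\pm1$. We fix a $\Gamma$-invariant function $\varphi:\cQ\to\C$ which is periodic modulo some integer and satisfies $\varphi(-Q)=(-1)^{k+1}\varphi(Q)$. Up to a constant factor and a rescaling of $\tau$, every component of the vector valued lift of \cite{ANS} comes from such a $\varphi$. The setting of the introduction is $\varphi=\chi_\Delta$, with $\tau$ replaced by $\tau/|\Delta|$.

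For each cusp $\fa$ of $\Gamma$ we choose $\sigma_\fa\in\SL_2(\Z)$ with $\sigma_\fa\infty=\fa$. We denote the width by $\alpha_\fa$ and put $\varphi_\fa(Q)=\varphi(Q\circ\sigma_\fa^{-1})$.

\subsection{The Weil representation}
Let $n_u$, $a_v$ and $S$ be the standard elements of $\Mp_2(\R)$ acting by $\tau+u$, $v\tau$ and $-1/\tau$. Let $\W$ be the Weil representation on the Schwartz space of $V$. Thus $\W(n_ua_v)\psi(Q)=v^{3/4}e(uD(Q))\psi(\sqrt vQ)$, and $\W(S^{-1})\psi$ is a multiple of
\[
\hat\psi(Y)=\int_V\psi(Q)e(2(Q,Y))\,dQ.
\]
Put $\theta_\varphi(g,\psi)=\sum_Q\varphi(Q)\W(g)\psi(Q)$. We use the following standard facts, see \cite[\S1]{Sh}. For $\gamma\in\Mp_2(\Z)$ we have $\theta_\varphi(\gamma g,\psi)=\theta_{\varphi_\gamma}(g,\psi)$, where $\varphi_\gamma$ belongs to a finite set of periodic $\Gamma$-invariant functions on a lattice $N_0^{-1}\cQ$. If $N$ is sufficiently divisible, then $\varphi_\gamma=\varphi$ for $\gamma\in\Gamma_1(N)$, embedded by the theta multiplier. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_1(N)$ with $c>0$ this reads
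\begin{equation}\label{e:weil}
\sum_{Q}\varphi(Q)e\Big(\frac{aD(Q)}c\Big)\psi\Big(\frac Qc\Big)=\eps_0\Big(\frac cd\Big)c^{3/2}\sum_{Y}\varphi(Y)e\Big(-\frac{dD(Y)}c\Big)\hat\psi(Y),
\end{equation}
with an absolute constant $\eps_0\neq0$.

\subsection{Polar harmonic Maass forms}\label{ss:polar}
A polar harmonic Maass form of weight $2k+2$ for $\Gamma$ is a function $G$ on $\H\setminus\mathcal S$, where $\mathcal S$ is a finite union of $\Gamma$-orbits, with the following properties. It has weight $2k+2$, it is annihilated by $\Delta_{2k+2}=-\xi_{-2k}\xi_{2k+2}$, it grows at most linearly exponentially at the cusps, and near each $\varrho\in\mathcal S$ it is bounded by a power of $|z-\varrho|^{-1}$. We write $\mathcal P$ for the space of these forms, $H_{2k+2}(\Gamma)$ for the subspace with $\mathcal S=\emptyset$, and $\mathcal P^0$ for the subspace of forms which decay exponentially at all cusps.

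By interior elliptic estimates $F=\xi_{2k+2}G$ is meromorphic. Integrating $\partial_{\bar z}G=\frac i2y^{-2k-2}\bar F$ term by term in $\bar\zeta$ gives \eqref{e:local}. The principal part of $M$ is uniquely determined, so \eqref{e:c} defines the $c_\varrho(n)$. The product $c_\varrho(n)w_\varrho(Q)^n$ depends only on the $\Gamma$-orbit of the pair $(\varrho,Q)$.

At a cusp we write $F|\sigma_\fa=\sum_nB_\fa(n)e(nz)$. Then $G|\sigma_\fa$ is the sum of a constant term
\[
A_\fa-\overline{B_\fa(0)}\,y^{-2k-1}/(2k+1),
\]
an exponentially decaying part, and finitely many \emph{growing terms}. These are multiples of $e(nz)$ with $n<0$ and of $\mathcal E(4\pi ny)e(nz)$ with $n>0$, where $\mathcal E(y)$ is the antiderivative of $e^yy^{-2k-2}$ in $\C[y^{-1}]e^y+\C\Ei(y)$.

By Serre duality, the principal parts and constant terms of weakly holomorphic forms of a given weight can be prescribed subject to finitely many linear conditions. Moreover $\xi_{2k+2}$ maps $H_{2k+2}(\Gamma)$ onto the weakly holomorphic forms of weight $-2k$ \cite[Theorem 3.7]{BF}. Hence
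\begin{equation}\label{e:codim}
\dim\mathcal P/(\mathcal P^0+H_{2k+2}(\Gamma))<\infty .
\end{equation}
The $\bar\partial$-argument of \cite{BF} also shows that the $c_\varrho(n)$ can be prescribed freely at inequivalent non-elliptic points. So there are forms as in Theorem~\ref{t:C} for which $F$ has poles in $\H$.

In weight $\lambda$ we use the functions
\[
\beta_D(v)=\frac{k!}{2(4\pi)^{k+1}}\cdot\begin{dcases}\int_v^\infty e^{4\pi Ds}s^{-\lambda}\,ds,&D\le0,\\ -\sum_{j\ge0}\frac{(4\pi D)^jv^{j+1-\lambda}}{j!\,(j+1-\lambda)},&D>0.\end{dcases}
\]
A harmonic Maass form of weight $\lambda$ splits as $H=H^++H^-$, where $H^+=\sum_{D\gg-\infty}c_H^+(D)q^D$ and $H^-=\sum_{D\ll\infty}c_H^-(D)\beta_D(v)q^D$.

\section{Regularized cycle integrals of polar harmonic Maass forms}\label{s:cycle}

Let $G\in\mathcal P$, and let $Q\neq0$ have discriminant $D$. Given entire functions $E$ and $h$, real on $\R$, with $h'(t)=(t^2+D)^kE(t)$, we define the $1$-form
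\[
\Omega_Q[h]=E(p_z(Q))\,G(z)Q(z)^k\,dz+h(p_z(Q))\,\overline{F(z)Q(z)^{-k-1}\,dz}.
\]
Writing $[\zeta^j]$ for a Taylor coefficient, we put, for $|w|^2-p^2=D$,
\[
\Psi_n[h](w,p)=\begin{cases}
[\zeta^{k-n}]\,(w-2p\zeta+\bar w\zeta^2)^kE(p-\bar w\zeta),&n\le k,\\
[\zeta^{n-k-1}]\,(\bar w-2p\zeta+w\zeta^2)^{-k-1}h(p-w\zeta),&n>k,\ w\ne0,\\
0,&n>k,\ w=0.
\end{cases}
\]
Since $(p-\bar w\zeta)^2+D=\bar w(w-2p\zeta+\bar w\zeta^2)$, we have for $w\ne0$ and $j\ge0$
\begin{equation}\label{e:Psi}
\begin{split}
\Psi_{k-j}[h]&=\frac{(-1)^j}{j!}\bar w^{j-k}h^{(j+1)}(p),\\
\Psi_{k+1+j}[h]&=\frac{(-1)^j}{j!}w^{k+1+j}\frac{d^j}{dt^j}\frac{h(t)}{(t^2+D)^{k+1}}\Big|_{t=p}.
\end{split}
\end{equation}
Thus $\Psi_n[h]$ is $w^n$ times a real function of $|w|$ and $p$.

\begin{lem}\label{l:Omega}
Away from the singularities, $d\Omega_Q[h]=E'(p_z(Q))G(z)Q(z)^{k+1}d\mu$. If $(w,p)$ are the coordinates of $Q$ at $\varrho\in\H$ and $w\neq0$, then
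\[
\lim_{\eps\to0}\oint_{|\zeta|=\eps}\Omega_Q[h]=-4\pi\sum_nc_\varrho(n)\Psi_n[h](w,p).
\]
For $w=0$ the term $h(p)\overline{2\pi i\Res_\varrho(FQ^{-k-1})}$ has to be added on the right.
\end{lem}

\begin{proof}
We have $\partial_{\bar z}G\,Q^k\,d\bar z\wedge dz=-y^{-2k}\bar FQ^kd\mu=-(p_z^2+D)^k\bar F\bar Q^{-k}d\mu$. By the conjugate of \eqref{e:dp}, its product with $E(p_z)$ cancels the differential of the second summand of $\Omega_Q[h]$. Now \eqref{e:dp} gives the first claim.

The integral of $\zeta^a\bar\zeta^b\,d\zeta$ over $|\zeta|=\eps$ vanishes unless $b=a+1$, and then it equals $2\pi i\eps^{2b}$. By \eqref{e:local}, every monomial which occurs has $a\ge0$ or $b\ge0$, and the logarithmic terms contribute $o(1)$. So only $\zeta^{-1}d\zeta$ survives. We may therefore replace $G$ by $M$ and put $\bar\zeta=0$ in \eqref{e:disc}. The same applies to the conjugate of the second summand. Inserting \eqref{e:c} finishes the proof.
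\end{proof}

Take $E=1$ and $h(t)=P_D(t)=\int_0^t(s^2+D)^kds$. Then $\omega_Q=\Omega_Q[P_D]$ is closed, and on $C_Q$ it equals $G(z)Q(z)^kdz$. For $w\ne0$ its period around $\varrho$ is $-4\pi J_\varrho(w,p)$, where $J_\varrho=\sum_nc_\varrho(n)\Psi_n[P_D]$. We have $\Psi_n[P_D]=0$ for $n<-k$ and $\Psi_{-n}[P_D]=\overline{\Psi_n[P_D]}$ for $|n|\le k$. Hence
\begin{equation}\label{e:J}
J_\varrho=\sum_{n\ge0}Z_{\varrho,n}(w)\phi_n(|w|,p),\qquad
Z_{\varrho,n}(w)=\begin{cases}c_\varrho(n)w^n+c_\varrho(-n)\bar w^n,&1\le n\le k,\\ c_\varrho(n)w^n,&\text{otherwise.}\end{cases}
\end{equation}
The function $J_\varrho$ is homogeneous of degree $k$. By \eqref{e:Psi}, the $\phi_n$ are rational functions which do not vanish on the cone $|w|=p>0$.

\begin{dfn}\label{d:cycle}
Let $Q\in\cQ_D$ with $D>0$. Deform $C_Q$ so that it avoids the points of $\mathcal S$ along small arcs, once on the left and once on the right. The regularized cycle integral of $G$ is the mean of the integrals of $\omega_Q$ over these two paths modulo $\Gamma_Q$.

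If $D$ is a square, the two ends are treated as in \cite[Definition 3.2]{ANS}. After applying $\sigma_\fa$, an end is a line $x=x_0$. We cut it at height $T$ and replace the integral from $T$ to $\infty$ by minus an antiderivative at $T$. For the decaying part we take the antiderivative vanishing at $\infty$. For the constant term we take a combination of $y^{k+1}$ and $y^{-k}$, with $\log y$ in place of $y^{-k}$ if $k=0$. For a growing term of index $\pm n$, $n>0$, we take the antiderivative in
\[
\mathcal M_n=\C[y^{\pm1}]\,e^{2\pi ny}+\C[y^{\pm1}]\Ei(2\pi ny)+\C[y^{\pm1}]\,e^{-2\pi ny}\Ei(4\pi ny).
\]
\end{dfn}

Continuation around $y=0$ shows that $\mathcal M_n$ contains no nonzero constant, so the last antiderivative is unique. It has the following integral representation, in the spirit of \cite{BDE}.

\begin{lem}\label{l:end}
Let $Q(z)=b(z-x_0)$, and form $\omega_Q=U\,dx+U'\,dy$ with a growing term of index $n$ in place of $G$. Continue $U$ to complex $x$. Then minus the chosen antiderivative of $U'(x_0,y)$ at $y=T$ is
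\[
\mathcal I(T)=\int_{x_0}^{x_0+i\sgn(n)\infty}U(x,T)\,dx,
\]
where for $n>0$ we take the mean over the two ways of passing the pole $x_0+iT$.
\end{lem}

\begin{proof}
The factor $e(nx)$ gives convergence. From $\partial_yU=\partial_xU'$ we get $\mathcal I'(T)=-U'(x_0,T)$. Partial fractions and integration by parts show that $\mathcal I\in\mathcal M_{|n|}$.
\end{proof}

For $D>0$ we now put
\[
\tr(G,D)=\sum_{Q\in\cQ_D/\Gamma}\varphi(Q)\int^{\mathrm{reg}}_{\Gamma_Q\backslash C_Q}G(z)Q(z)^kdz .
\]

\section{Theta functions}\label{s:theta}

Let $g_v(t)=2\sqrt v\,e^{-4\pi vt^2}$. The Shintani theta function
\[
\Theta(\tau,z)=\sum_{Q\in\cQ}\varphi(Q)Q(z)^{k+1}g_v(p_z(Q))q^{D(Q)}
\]
has weight $-2k-2$ in $z$ for $\Gamma$ and weight $\lambda$ in $\tau$ for $\Gamma_1(N)$. By \cite[Proposition 4.2]{ANS} there are unary theta functions $\Theta_\fa$ such that
\begin{equation}\label{e:growth}
(\Theta|_{-2k-2}\sigma_\fa)(\tau,z)=\Theta_\fa(\tau)y^{k+2}+O(e^{-Cy^2})\qquad(y\to\infty),
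\end{equation}
locally uniformly in $\tau$ and together with all derivatives.

For a family $\psi=(\psi_\varrho)$ of functions of $(w,p)$ we abbreviate
\[
\Sigma[\psi]=\sum_{\varrho\in\Gamma\backslash\mathcal S}\frac1{|\overline\Gamma_\varrho|}\sum_{Q\in\cQ}\varphi(Q)\psi_\varrho(w_\varrho(Q),p_\varrho(Q)).
\]
We write $\Sigma_{D,t}[\psi]$ for the finite subsum with $D(Q)=D$ and $p_\varrho(Q)=t$. To the singularities of $G$ we attach the Siegel theta functions
\[
\vartheta_n(\tau,\tau')=\Sigma\big[Z_{\varrho,n}(w)\,p^{\epsilon}\,e(|w|^2\tau-p^2\tau')\big]\qquad(n\ge0,\ \Im\tau>0>\Im\tau'),
\]
where $\epsilon\in\{0,1\}$ and $\epsilon\equiv k+1+n\pmod2$. Almost all of them are zero. Since the polynomials are harmonic, $\vartheta_n$ has weight $(n+1,\epsilon+1/2)$ for $\Gamma_1(N)$.

\begin{prop}\label{p:null}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\vartheta_n=0$ for all $n\geq0$.
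\item[(b)] $\Sigma_{D,t}[Z_n]=0$ for all $n\ge0$, $D\in\Z$ and $t\in\R$.
\item[(c)] $\Sigma_{D,t}[J]=0$ whenever $t>0$ and $D+t^2>0$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\Sigma_{D,-t}[Z_n]=(-1)^\epsilon\Sigma_{D,t}[Z_n]$. So (a) and (b) are equivalent, and they imply (c) by \eqref{e:J}.

Assume (c), and write $w=se^{i\theta}$. Call a family $\psi$ of smooth functions on $\{s>0,\,p>0\}$, homogeneous of a common degree, \emph{null} if $\Sigma[\eta\psi]=0$ for every test function $\eta(s,p)$ on the open quadrant. Then $J$ is null.

Let $\psi$ be null. By homogeneity and the parity of $\varphi$, the function $g\mapsto\Sigma[\W(g)(\eta\psi)]$ vanishes on the upper triangular subgroup. It is left invariant under $\Gamma_1(N)$, and $\Gamma_1(N)\infty$ is dense in $\mathbb P^1(\R)$, so it vanishes identically. Differentiating in the lower triangular direction gives $\Sigma[\Box(\eta\psi)]=0$, where
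\[
\Box=\partial_s^2+s^{-1}\partial_s+s^{-2}\partial_\theta^2-\partial_p^2 .
\]
The values $(s_0,p_0)$ taken on $\cQ$ form a discrete set. Choose $\eta$ supported near one of them and equal to $p-p_0$, $s-s_0$ or $1$ in a smaller neighbourhood. This shows that $\partial_p\psi$, $\partial_s\psi$ and $\Box\psi$ are null. Hence so is $\partial_\theta^2\psi$.

It follows that each eigencomponent $Z_n\phi_n$ of $J$ under $\partial_\theta^2$ is null, along with all its derivatives in $s$ and $p$. At each point some derivative of $s^n\phi_n$ is nonzero, so $Z_n$ is null.

Thus $\vartheta_n=\vartheta'(\tau)+\vartheta''(\tau')$, where $\vartheta'$ collects the terms with $p=0$ and $\vartheta''$ those with $w=0\neq p$. Take $\gamma\in\Gamma_1(N)$ with $c\ne0$. Divide the transformation law by $(c\tau'+d)^{\epsilon+1/2}$ and let $\tau'\to-i\infty$. We find that $(c\tau+d)^{n+1}\vartheta'(\tau)$ is constant. As $\vartheta'$ is periodic, it vanishes. The transformation law then depends on $\tau$ on one side only, so $\vartheta''=0$.
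\end{proof}

\section{The Shintani theta lift}\label{s:lift}

Let $\mathcal F_T$ be $\Gamma\backslash\H$ truncated at height $T$ at every cusp. Integrals across $\mathcal S$ are principal values: we remove the discs $|\zeta|<\eps$ and let $\eps\to0$.

\begin{prop}\label{p:lift}
For $G\in\mathcal P$ there are unique functions $I(G,\tau)$, $I_1(\tau)$ and $I_2(\tau)$ with
\[
\int_{\mathcal F_T}G(z)\Theta(\tau,z)\,d\mu=I(G,\tau)+I_1(\tau)T^{k+1}+I_2(\tau)\log T+o(1)\qquad(T\to\infty),
\]
locally uniformly in $\tau$. The function $I(G,\tau)$ is smooth and transforms like $\Theta$ in $\tau$.
\end{prop}

\begin{proof}
Multiply \eqref{e:local} by a smooth function and expand the latter to high order. A monomial $\zeta^a\bar\zeta^b$ with nonzero angular mean has $a=b$, hence $a,b\ge0$. Therefore the principal value exists and defines a distribution, which we apply to the smooth kernel $\Theta$. At the cusps, the error term in \eqref{e:growth} gives a convergent integral. The main term sees only the constant term of $G|\sigma_\fa$, and gives integrals of $y^k$ and $y^{-k-1}$. The transformation law follows from uniqueness.
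\end{proof}

We call $I(G,\tau)$ the regularized Shintani lift. For $\mathcal S=\emptyset$ it is the lift of \cite{ANS}, by Proposition~5.2 there.

\section{The Fourier expansion of the Shintani lift}\label{s:fourier}

Put
\[
L_\fa(s)=\sum_{c>0}\varphi_\fa([0,0,c])c^{-s},\qquad \mathcal G_\fa(b,n)=\sum_{c\bmod b\alpha_\fa}\varphi_\fa([0,b,c])e(-nc/b).
\]
We set $\tr(G,0)=\sum_\fa\alpha_\fa A_\fa L_\fa(-k)$ and
\[
\tr^-(G,D)=\begin{dcases}
2\pi i\sum_{Q\in\cQ_D/\Gamma}\frac{\varphi(Q)}{|\overline\Gamma_Q|}\overline{\Res_{z_Q}(FQ^{-k-1})},&D<0,\\
-2\sum_\fa\alpha_\fa\overline{B_\fa(0)}L_\fa(k+1),&D=0,\\
-\frac{2(2\pi i)^{k+1}}{k!\,b^{k+1}}\sum_\fa\sum_{n>0}n^k\overline{B_\fa(-n)}\mathcal G_\fa(b,n),&D=b^2,\ b>0.
\end{dcases}
\]
For all other $D$ we set $\tr^-(G,D)=0$. Since $\varphi$ is periodic, $\mathcal G_\fa(b,n)=0$ for fixed $n\ne0$ and large $b$. So $\tr^-(G,D)=0$ for large $D$. For $\sigma\in\{0,\pm1\}$ let $E^\sigma(t)=\frac12(\erf(2\sqrt{\pi v}\,t)-\sigma)$, and put
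\[
h^\pm(t)=\int_{\pm\infty}^t(s^2+D)^kE^\pm(s)\,ds,\qquad h^0=\tfrac12(h^++h^-).
\]

\begin{thm}\label{t:fourier}
Let $G\in\mathcal P$. For $k>0$ we have, with all terms arranged by powers of $q$,
\[
I(G,\tau)=\sum_{D\ge0}\tr(G,D)q^D+\sum_{D\in\Z}\tr^-(G,D)\beta_D(v)q^D+R(G,\tau),
\]
where
\[
R(G,\tau)=4\pi\,\Sigma\Big[\sum_{n\in\Z}c_\varrho(n)\Psi_n[h^{\sgn p}](w,p)\,q^{|w|^2-p^2}\Big],\qquad\sgn0=0 .
\]
For $k=0$ one has to add
\begin{equation}\label{e:sesqui}
-4i\sum_{b>0}\sum_\fa\overline{B_\fa(0)}\,\mathcal G_\fa(b,0)\,q^{b^2}\int_0^\infty\frac{h^+(t)}{t^2+b^2}\,dt .
\end{equation}
\end{thm}

\begin{rem}\label{r:fourier}
\begin{enumerate}
\item For $\mathcal S=\emptyset$ this is \cite[Theorem 6.1]{ANS}. For meromorphic cusp forms of level one it is the expansion found in \cite{ABS}. The normalizations differ.
\item For $\varphi=\chi_\Delta$ and $k=0$ we have $\varphi([0,b,-c])=-\varphi([0,b,c])$, so \eqref{e:sesqui} vanishes. Thus Theorem~\ref{t:A} follows from Proposition~\ref{p:lift} and Theorem~\ref{t:fourier}.
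\end{enumerate}
\end{rem}

\subsection{A primitive of the integrand}
We have $(E^\sigma)'=g_v$. Since $P_D$ is odd, integration by parts gives
\begin{equation}\label{e:h}
h^\sigma(t)=P_D(t)E^\sigma(t)+\sqrt v\,\Lambda(t^2,D,v^{-1})e^{-4\pi vt^2}
\end{equation}
with a polynomial $\Lambda$ independent of $\sigma$. Hence $h^\pm=h^0\mp\frac12P_D$ and $h^-(-t)=h^+(t)$, and $h^0$ is odd in $\sqrt v$. From $\partial_vE^\sigma(s)=sv^{-1/2}e^{-4\pi vs^2}$ we get $\partial_vh^\sigma(t)=\beta_D'(v)$ for $t^2=-D$. Therefore
\begin{equation}\label{e:beta}
h^\pm(\pm\sqrt{-D})=\beta_D(v)\quad(D\le0),\qquad h^0(i\sqrt D)=\beta_D(v)\quad(D>0).
\end{equation}

Let $\Omega_Q=\Omega_Q[h^\pm]$ on $\{\pm p_z(Q)>0\}$. Up to constants, this is the Green form built from $G$ and the function $\eta$ of \cite[\S6.1]{ANS}. Its jump across $C_Q$ is $\Omega_Q[h^-]-\Omega_Q[h^+]=\omega_Q$. The series $\Omega=\sum_{0\ne Q\in\cQ_D}\varphi(Q)\Omega_Q$ converges rapidly and is $\Gamma$-invariant, and $Q$ and $-Q$ give equal terms.

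By Lemma~\ref{l:Omega} and Stokes' theorem, the coefficient of $q^D$ in $\int_{\mathcal F_T}G\Theta\,d\mu$ is
\begin{equation}\label{e:stokes}
\sum_{Q\in\cQ_D/\Gamma}\varphi(Q)\int_{(\Gamma_Q\backslash C_Q)\cap\mathcal F_T}\omega_Q-\sum_{\varrho\in\Gamma\backslash\H}\frac1{|\overline\Gamma_\varrho|}\lim_{\eps\to0}\oint_{|\zeta|=\eps}\Omega-\sum_\fa\int_{iT}^{iT+\alpha_\fa}\sigma_\fa^*\Omega .
\end{equation}
The first sum is present only for $D>0$. If $C_Q$ meets $\mathcal S$, we move the jump of $\Omega_Q$ to either of the two paths of Definition~\ref{d:cycle} and take the mean. This produces $h^0$ at the points of $C_Q\cap\mathcal S$.

By Lemma~\ref{l:Omega} and \eqref{e:beta}, the second term of \eqref{e:stokes} is the coefficient of $q^D$ in $R(G,\tau)$, plus $\tr^-(G,D)\beta_D(v)$ if $D<0$. In the third term we use, for $a\ne0$,
\[
p_z(Q)=\frac ay\Big(\Big(x+\frac b{2a}\Big)^2+y^2\Big)-\frac D{4ay}.
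\]
It shows that the forms with $a\ne0$ contribute $O(e^{-CT^2})$. This proves the theorem unless $D$ is zero or a positive square.

\subsection{Coefficients of index $0$}
The forms $[0,0,c]$ at the cusp $\fa$ contribute
\[
-2\alpha_\fa\sum_{c>0}\varphi_\fa([0,0,c])\bigg(c^kE^+\Big(\frac cT\Big)\Big(A_\fa-\frac{\overline{B_\fa(0)}}{(2k+1)T^{2k+1}}\Big)+\frac{\overline{B_\fa(0)}}{c^{k+1}}h^+\Big(\frac cT\Big)\bigg).
\]
By Euler--Maclaurin summation,
\[
\sum_{c>0}\varphi_\fa([0,0,c])c^kE^+(c/T)=CT^{k+1}-\tfrac12L_\fa(-k)+o(1),
\]
where $C$ is a multiple of the mean value of $\varphi_\fa([0,0,c])$. This mean is zero for $k=0$, by parity. The sum involving $h^+$ tends to $\overline{B_\fa(0)}L_\fa(k+1)\beta_0(v)$, by partial summation if $k=0$. So the constant term in $T$ is as stated.

\subsection{Coefficients of positive square index}
Let $D=b^2$ with $b>0$. The forms $Q=[0,\pm b,c]$ with $c$ modulo $b\alpha_\fa$, at the various cusps, correspond bijectively to the ends of the geodesics in \eqref{e:stokes}. After unfolding, each contributes $-\varphi_\fa(Q)\int_{\R+iT}\Omega_Q$. It suffices to treat $Q=b(z-x_0)$, $x_0=-c/b$, for which $p_z(Q)=b(x-x_0)/T$ on this line. We split $G|\sigma_\fa$ into its Fourier terms.

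The decaying part gives $o(1)$. By homogeneity, the constant term gives multiples of $T^{k+1}$ and $T^{-k}$. The latter matters only for $k=0$. Its contribution to $-\int\Omega_Q$ is then
\[
-\overline{B_\fa(0)}\int_\R\frac{h^+(b|s|)}{b(s-i)}\,ds=-2i\,\overline{B_\fa(0)}\int_0^\infty\frac{h^+(t)}{t^2+b^2}\,dt,
\]
which leads to \eqref{e:sesqui}.

Now consider a growing term of index $n$. On $y=T$ the forms $\Omega_Q[h^\sigma]$ are meromorphic in $x$. The only pole is at $x_0+iT$, and it occurs only for $n>0$. We shift both half-lines $\pm(x-x_0)>0$ to $\Im x=\sgn(n)T^{3/2}$. For $\pm\Re t\ge0$, the functions $E^\pm(t)$ and $h^\pm(t)$ are $O((1+|t|)^{2k}|e^{-4\pi vt^2}|)$. So the shifted integrals are $O(e^{CT-2\pi|n|T^{3/2}})$.

On the two vertical segments we write $\Omega_Q[h^\pm]=\Omega_Q[h^0]\mp\frac12\omega_Q$. This gives
\[
-\int_{\R+iT}\Omega_Q=\mathcal I(T)-2\pi i\Res_{x=x_0+iT}\Omega_Q[h^0]+o(1).
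\]
By Lemma~\ref{l:end}, the terms $\mathcal I(T)$ complete the first sum in \eqref{e:stokes} to $\tr(G,D)$, up to multiples of $T^{k+1}$ and $\log T$ and up to $o(1)$. The derivative of $h^0$ vanishes to order at least $k$ at $ib$. So for $n>0$ the residue equals
\[
h^0(ib)\,\overline{B_\fa(-n)}\,e(nx_0)\frac{(2\pi in)^k}{k!\,b^{k+1}}.
\]
By \eqref{e:beta}, these residues contribute $\tr^-(G,b^2)\beta_{b^2}(v)$ in total. This proves Theorem~\ref{t:fourier}.\qed

\section{Mock modularity of the traces}\label{s:mock}

Put $f_G=\sum_{D\ge0}\tr(G,D)q^D$. For a series $f=\sum a(D)q^D$ let
\[
\|f\|_X^2=X^{-\lambda}\sum_{D>0}|a(D)|^2e^{-D/X}.
\]

\begin{thm}\label{t:crit}
Let $G\in\mathcal P$. If $k=0$, assume that all $B_\fa(0)$ vanish. The following are equivalent.
\begin{enumerate}
\item $f_G$ is the holomorphic part of a harmonic Maass form which transforms like $\Theta$.
\item $\liminf_{X\to\infty}\|f_G-H^+\|_X=0$ for some harmonic Maass form $H$ of weight $\lambda$ for some $\Gamma_1(N)$.
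\item $\Sigma_{D,t}[J]=0$ whenever $t>0$ and $D+t^2>0$.
\item $\vartheta_n=0$ for all $n\ge0$.
\end{enumerate}
\end{thm}

The hypothesis for $k=0$ removes the sesquiharmonic term \eqref{e:sesqui}, which is already present in \cite{ANS}. It can always be arranged by subtracting an element of $H_2(\Gamma)$, and this does not affect (3) or (4).

Clearly (1) implies (2), and (3) is equivalent to (4) by Proposition~\ref{p:null}. We first show that (4) implies (1). The rest of the section shows that (2) implies (3).

\subsection{Sufficiency}
We use Vign\'eras' theorem \cite{Vi} in the following form. Let $\mathsf E$ be the Euler operator on $V$. If $\psi e^{-2\pi D}$ is a Schwartz function and $(\mathsf E-\Box/8\pi)\psi=k\psi$, then $v^{-k/2}\sum\varphi(Q)\psi(\sqrt vQ)q^{D(Q)}$ transforms like $\Theta$.

The kernel $w^k\erf(2\sqrt\pi p)$, of the kind used by Zwegers \cite{Zw}, solves this differential equation. The substitution
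\[
(w,\bar w,p)\mapsto(w-2p\zeta+\bar w\zeta^2,\ \bar w,\ p-\bar w\zeta)
\]
is a complex isometry of $D$. Hence at $v=1$ the functions $\Psi_n[h^0]$ with $n\le k$, and their conjugates, also solve it.

Assume (4), and write $\Psi_n=\Psi_n[h^{\sgn p}]$. By Proposition~\ref{p:null}(b), the terms of $R(G,\tau)$ with $n=0$ or $n>k$ sum to zero. So do the combinations $c_\varrho(n)\Psi_n+c_\varrho(-n)\overline{\Psi_n}$ for $1\le n\le k$. What remains involves only $\Psi_{-n}-\overline{\Psi_n}$ for $1\le n\le k$, and $\Psi_n$ for $n<-k$. In these functions the coefficient of $E^\sigma(p)$ is zero. So they are independent of $\sigma$, and they are polynomials in $w,\bar w,p$ times $e^{-4\pi vp^2}$. By Vign\'eras' theorem, $R(G,\tau)$ transforms like $\Theta$. As a theta series, it has moderate growth at all cusps.

Thus $H=I(G,\cdot)-R(G,\cdot)$ is modular and harmonic, with holomorphic part $f_G$. Theorem~\ref{t:fourier}, applied to the functions $\varphi_\gamma$ after rescaling, shows that at each cusp only finitely many Fourier terms of $H$ grow exponentially. This proves (1).

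\subsection{Reduction to decaying forms}

\begin{lem}
It suffices to show that (2) implies (3) for $G\in\mathcal P^0$ and $\overline\Gamma$ torsion free.
\end{lem}

\begin{proof}
Passing to a subgroup multiplies the traces and the sums $\Sigma_{D,t}[J]$ by the index. So let $\Gamma=\pm\Gamma(N)$, where $N\ge3$ is a period of $\varphi$. Fix a prime $l\equiv1\pmod N$. Put $G|\T=\sum G|g$, where $g$ runs modulo $\Gamma(N)$ over the integral matrices $g\equiv1\pmod N$ of determinant $l$. Scalar matrices are taken to act trivially on $G$ and on $V$.

Consider a rational form of integral discriminant $D$. Among its $l+1$ transforms by these matrices, the number of integral ones is $l+1$, $1+(\frac Dl)$ or $1$ if the form lies in $l\cQ$, $\cQ\setminus l\cQ$ or $l^{-1}\cQ\setminus\cQ$, respectively. Otherwise it is $0$. Unfolding gives
\[
\tr(G|\T,D)=l^{-k}\tr(G,l^2D)+\Big(\frac Dl\Big)\tr(G,D)+l^{k+1}\tr(G,D/l^2)\qquad(D>0).
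\]
The regularization is compatible with this, since no logarithmic term is present. The same formula holds for $\Sigma_{D,t}[J]$, for all $D\in\Z$, with $t$ scaled by $l$, $1$ and $l^{-1}$. The three operations on the right preserve mock modular forms, up to the level. So (2) passes from $G$ to $G|\T$.

By \eqref{e:codim} there is a monic polynomial $P$ with $G|P(\T)=G_1+G_2$, where $G_1\in\mathcal P^0$ and $G_2\in H_{2k+2}(\Gamma)$. As $f_{G_2}$ is mock modular, $G_1$ satisfies (2), and hence (3). So $G|P(\T)$ satisfies (3). It remains to show that if $G'|(\T-\mu)$ satisfies (3) for some $\mu\in\C$, then so does $G'$.

Suppose not. Then for some $D,t$ the sequence $u_j=l^{-kj}\Sigma_{l^{2j}D,l^jt}[J]$, formed with $G'$, is not identically zero. It vanishes for $j\ll0$. We claim that $u_j\ll l^{\eps j}$. The forms which are counted lie on a circle, in a coset of $\cQ\cap\ker p_\varrho$. If this lattice has rank at most one, there are at most two of them. If it has rank two, the divisor bound for binary quadratic forms applies. The claim follows by homogeneity of $J$.

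Let $u_{j_0}$ be the first nonzero term. Then $u_{j_0+1}=(\mu-\chi)u_{j_0}$ with $\chi\in\{0,\pm1\}$, and $u_{j+1}+lu_{j-1}=\mu u_j$ for $j>j_0$. Write $\mu=\mu_1+\mu_2$ with $\mu_1\mu_2=l$ and $|\mu_2|\ge\sqrt l$. We get
\[
u_{j+1}-\mu_1u_j=\mu_2^{j-j_0}(\mu_2-\chi)u_{j_0},
\]
which contradicts the claim.
\end{proof}

\subsection{The traces as lattice sums}
From now on $G\in\mathcal P^0$ and $\overline\Gamma$ is torsion free. Sums over $\varrho$ run over fixed representatives of $\Gamma\backslash\mathcal S$. Choose a smooth function $\chi\ge0$ with $\sum_{\gamma\in\overline\Gamma}\chi(\gamma z)=1$ which equals $1$ near these representatives. We require that, outside a compact set, it is supported in one vertical strip at each cusp and depends only on $x$ there. Put
\[
r(Q)=\int_{C_Q}\chi\,\omega_Q\quad(D(Q)>0),\qquad r(Q)=0\quad(D(Q)\le0),
\]
with the mean of the two deformed paths if $C_Q$ meets $\mathcal S$. Then $r$ is homogeneous of degree $k$ on $V$, and $f_G=\sum_Q\varphi(Q)r(Q)q^{D(Q)}$.

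Moving the path across $\varrho$ changes the integral by the period of $\omega_Q$. Hence
\begin{equation}\label{e:r}
r=r_0+\sum_\varrho\sgn(p_\varrho)\,r_\varrho,
\end{equation}
where $r_\varrho$ is $2\pi J_\varrho$ times an even cutoff function of $p/|w|$, equal to $1$ near $0$ and supported in $[-\frac12,\frac12]$, and $r_0$ is smooth on $\{D>0\}$.

In fact $r_0$ is smooth on $V\setminus\{0\}$. If $D/|Q|^2$ is small, then $C_Q$ meets the support of $\chi$ only at height $\gg|Q|/\sqrt D$ in the strips. There $\chi G$ and all its derivatives under the Lie algebra of $\SL_2(\R)$ decay exponentially.

We fix a smooth odd nondecreasing function $s_0$ with $s_0(t)=1$ for $t\ge1$.

\begin{lem}\label{l:est}
Fix $\varrho\in\H$.
\begin{enumerate}
\item Let $\psi$ range over a bounded set of Schwartz functions, $s$ over the monotone functions with $|s|\le1$, and $\kappa$ over the preimage of $\mathrm{SO}(2)$ in $\Mp_2(\R)$. Then, uniformly,
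\[
\W(\kappa)\big(\psi\cdot s(p_\varrho)\big)(Y)\ll(1+|Y|)^{-1}(1+|w_\varrho(Y)|)^{-3}.
\]
\item Let $\nu_\eta(D)=\#\{Q\in\cQ_D:0<|p_\varrho(Q)|<\eta\}$. Then
\[
\lim_{\eta\to0}\ \limsup_{X\to\infty}\ X^{-3/2}\sum_{0<D\le X}\nu_\eta(D)^2=0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The operator $\W(\kappa)$ is a product of fractional Fourier transforms in $w$ and in $p$. Those in $w$ are equicontinuous on the Schwartz space. So it suffices to prove the bound $O((1+|p|)^{-1})$ in the one variable $p$.

For the angle $\theta$, the transform $\mathcal F_\theta$ has a kernel of size $|\sin\theta|^{-1/2}$ and phase proportional to $((t^2+p^2)\cos\theta-2tp)/\sin\theta$. Thus $\|\mathcal F_\theta\phi\|_\infty\ll\|\phi\|_1+\operatorname{Var}\phi$. This is van der Corput's lemma if $|\cos\theta|\ge\frac12$, and it is trivial otherwise. Further, $p\mathcal F_\theta\phi$ is a combination of $\mathcal F_\theta(t\phi)$ and $\sin\theta\,\mathcal F_\theta\phi'$ with bounded coefficients. For $\phi=\psi s$, the only term not covered by the previous bound is the measure $\psi\,ds$. It has bounded mass and contributes $O(|\sin\theta|^{1/2})$.

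(2) For $\eta\le1$ the points counted lie within $O(1)$ of a circle of radius $\sqrt D$, so $\nu_\eta(D)\ll\sqrt D$. It suffices to show that $\limsup X^{-1}\sum_{D\le X}\nu_\eta(D)$ tends to $0$ with $\eta$. This is clear if $p_\varrho(\cQ)$ is discrete. Otherwise, for any $K$, pick $K$ lattice vectors with distinct values of $p_\varrho$ in $(0,1)$. For small $\eta$, the translates by these vectors of the set being counted are disjoint. For large $X$ they lie in $\{|p|\le2,\ |w|\le2\sqrt X\}$, which contains $O(X)$ lattice points. So the upper limit is $O(1/K)$.
\end{proof}

\subsection{Averages over cusps}
Assume (2). Enlarge $N$ so that \eqref{e:weil} holds, and fix $m\in\Z$. Let $\mathcal X_T$ be the set of reduced fractions $x=-d/c\in[0,1)$ with $T<c\le2T$ and $(c,d)\equiv(0,1)\pmod N$. Let $\gamma_x\in\Gamma_1(N)$ have bottom row $(c,d)$. We have $\#\mathcal X_T\asymp T^2$. M\"obius inversion, as for Ramanujan sums, gives
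\begin{equation}\label{e:ram}
\sum_c\Big|\sum_de(jx)\Big|\ll T|j|^\eps\qquad(0\ne j\in\Z).
\end{equation}
For a holomorphic $q$-series $f$ with finite principal part we define
\[
\cA_T(f,\tau)=\frac1{\#\mathcal X_T}\sum_{x\in\mathcal X_T}e(-mx)\,(f|_\lambda\gamma_x)(\tau+x).
\]

Let $\tau$ lie in a compact set. The points $\gamma_x(\tau+x)=a/c-1/(c^2\tau)$ have imaginary part $\asymp T^{-2}$. The discs around them, of radius half the imaginary part, have bounded overlap modulo $1$. The Cauchy--Schwarz inequality, the mean value inequality for $|f|^2$ and Parseval's identity give
\begin{equation}\label{e:sieve}
\cA_T(f,\tau)\ll\|f\|_{CT^2}+O_f(T^{-\lambda}).
\end{equation}

\begin{prop}\label{p:limit}
Let $\psi_\tau(Q)=r(Q)e(-D(Q)/\tau)$. As $T\to\infty$, the average $\cA_T(f_G,\tau)$ tends to
\[
\cA(\tau)=\eps_0\tau^{-\lambda}\sum_{Y\in\cQ_m}\varphi(Y)\hat\psi_\tau(Y).
\]
\end{prop}

\begin{proof}
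In \eqref{e:r} replace $\sgn(p_\varrho)$ by $s_0(p_\varrho/\eta)$. Then multiply by a smooth function which vanishes near $0$ and equals $1$ outside a ball containing no other lattice point. Call the result $r^\eta$, and put $f^\eta=\sum\varphi(Q)r^\eta(Q)q^{D(Q)}$. By Lemma~\ref{l:est}(2), $\limsup_X\|f_G-f^\eta\|_X$ tends to $0$ with $\eta$. By \eqref{e:sieve}, it suffices to prove the assertion for $f^\eta$ with $\eta$ fixed.

The function $\psi^c(Q)=c^{-k}r^\eta(cQ)e(-D(Q)/\tau)$ is a Schwartz function, and it tends to $\psi_\tau$ in $L^1$ as $c\to\infty$. By \eqref{e:weil},
\begin{equation}\label{e:dual}
(f^\eta|_\lambda\gamma_x)(\tau+x)=\eps_0\tau^{-\lambda}\sum_Y\varphi(Y)e(xD(Y))\hat\psi^c(Y).
\end{equation}
Apart from the factors $s_0$, each summand of $\psi^c$ has derivatives of order $j$ bounded by $O(|Q|^{-j}(1+|Q|)^{-A})$ for every $A$, uniformly in $c$. So it has a dyadic decomposition $\sum_{j\ge0}\psi_j(2^jQ)$ with $\psi_j$ in a bounded set of Schwartz functions. Lemma~\ref{l:est}(1) gives
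\begin{align*}
\hat\psi^c(Y)&\ll\sum_\varrho\sum_{j\ge0}2^{-3j}(1+2^{-j}|Y|)^{-1}(1+2^{-j}|w_\varrho(Y)|)^{-3}\\
&\ll\sum_\varrho(1+|Y|)^{-1}(1+|w_\varrho(Y)|)^{-2}.
\end{align*}

On $\cQ_m$ this bound is $O((1+|Y|)^{-3})$, which is summable there. So the terms with $D(Y)=m$ give $\cA(\tau)$ in the limit. Integration by parts also gives $\hat\psi^c(Y)\ll_{\eta,A}(c/|Y|)^A$. The two bounds together yield
\[
\sum_Y(1+|Y|)^{\eps}\sup_{T<c\le2T}|\hat\psi^c(Y)|\ll T^{3\eps}.
\]
By \eqref{e:ram}, the terms of \eqref{e:dual} with $D(Y)\neq m$ therefore contribute $o(1)$ to the average.
\end{proof}

Let $\mathcal O$ be the space of functions $\phi$ such that $\tau^\lambda\phi(\tau)$ continues holomorphically to a neighbourhood of $\infty$ in $\mathbb P^1(\C)$. The next proof uses the analytic continuation of period functions, for which compare \cite{BCD}.

\begin{prop}\label{p:analytic}
We have $\cA'-2\pi im\cA\in\mathcal O$.
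\end{prop}

\begin{proof}
Let $K$ be one of the finitely many forms $H|\gamma$, $\gamma\in\Mp_2(\Z)$. Define $K^-(\tau,\tau')$ by substituting $v=(\tau-\tau')/2i$ in $K^-$. For $D\le0$ the term $\beta_D(v)q^D$ becomes a constant multiple of
\[
e(D\tau')\int_0^\infty e^{4\pi Ds}(v+s)^{-\lambda}ds.
\]
For $D>0$ the function $\beta_D$ is bounded on $\frac14\le\Re v\le\frac34$, as $\lambda>1$. Hence $K^-(\tau,-i)$ is holomorphic for $\Im\tau>-1$ and bounded for $|\Im\tau|\le\frac12$.

By the identity theorem in $(\tau,\tau')$, evaluated at the fixed point $\tau'=-i$ of $S$,
\[
\pi_K:=(K|S)^+|S^{-1}-K^+=K^-(\,\cdot\,,-i)-(K|S)^-(\,\cdot\,,-i)|S^{-1}.
\]
So $\pi_K$ continues to a bounded holomorphic function on the half-strips $|\Re\tau|\ge\frac12$, $|\Im\tau|\le\frac18$.

For $x\in\Q$ put $H_x=(H|\gamma^{-1})^+|\gamma$, where $\gamma\in\Mp_2(\Z)$ and $\gamma x=\infty$. This does not depend on $\gamma$. Let $x,x'\in[-2,2]$ be Farey neighbours with denominators $c\le c'$. Choosing $\gamma$ with $\gamma x'=0$, we get
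\[
H_{x'}-H_x=\pi_{H|\gamma^{-1}}|\gamma,\qquad\gamma\tau=\pm\frac{c'}c-\frac1{c^2(\tau-x)}.
\]
Thus $\tau^\lambda(H_{x'}-H_x)$ is holomorphic and $O(c^{-\lambda})$ on $|\tau|>10$. The denominators of the convergents of a continued fraction grow geometrically. Summing along them, we find that $\tau^\lambda(H_x-H_0)$ is holomorphic and bounded on $|\tau|>10$, uniformly for rational $x\in[-1,1]$.

For $x\in\mathcal X_T$ we have $H^+|\gamma_x=H_x$. By (2), \eqref{e:sieve} and Proposition~\ref{p:limit}, $\cA_T(H^+,\tau)$ tends to $\cA(\tau)$ along a sequence of $T$, for $\tau$ in a disc around $20i$. By \eqref{e:ram} the sets $\mathcal X_T$ equidistribute. Montel's theorem now shows that
\[
\cA(\tau)-\int_0^1e(-mx)H_0(\tau+x)\,dx\in\mathcal O.
\]
The operator $\partial_\tau-2\pi im$ preserves $\mathcal O$. It sends the integral to $H_0(\tau+1)-H_0(\tau)=H_{-1}(\tau)-H_0(\tau)$, which lies in $\mathcal O$.
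\end{proof}

\subsection{Comparison with the theta lift}
Call a function \emph{elementary} if it has the form $\tau^{-\lambda}\sum_\nu\Lambda_\nu(\tau)e(\nu\tau)$. Here $\nu$ runs over a closed discrete subset of $[0,\infty)$, the $\Lambda_\nu$ are Laurent polynomials of bounded degree, and the total size of their coefficients for $\nu\le X$ is polynomial in $X$.

Let $C_m(v)$ be the coefficient of $q^m$ in $I(G,\tau)$. As $G$ decays, it is given by the theta integral without regularization at the cusps, and it is holomorphic for $\Re v>0$.

\begin{prop}\label{p:compare}
There is a constant $\eps_1\ne0$ such that $\cA(\tau)-\eps_1C_m(\tau/2i)e(m\tau)$ is elementary.
\end{prop}

\begin{proof}
Consider the distribution
\[
r^\sharp(Q)=\int_\H\chi(z)G(z)Q(z)^{k+1}\delta(p_z(Q))\,d\mu
\]
on $V$, where the test function is applied before integrating over $z$. It is homogeneous of degree $k$. For $j\ge0$ we have
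\begin{equation}\label{e:gauss}
\int_\C w^je\big(-|w|^2/\tau+2\Re(w\bar w_0)\big)\,d^2w=\frac{\tau}{2i}(\tau w_0)^je(\tau|w_0|^2).
\end{equation}
So the Fourier transform of $r^\sharp e(-D/\tau)$ at $Y$ is
\[
\frac{\tau^{k+2}}{2i}e(D(Y)\tau)\int_\H\chi(z)G(z)Y(z)^{k+1}e(\tau p_z(Y)^2)\,d\mu .
\]
Its sum against $\varphi$ over $\cQ_m$ is a nonzero constant times $\tau^\lambda C_m(\tau/2i)e(m\tau)$.

We claim that $r^\sharp-r$ is a finite linear combination of the distributions
\begin{equation}\label{e:delta}
c_\varrho(a-b)\,\delta^{(j)}(p_\varrho)\,w_\varrho^a\bar w_\varrho^b,\qquad a,b\in\Z,\quad a+b=k+1+j.
\end{equation}
By Fubini's theorem, the part of $\chi$ supported away from $\mathcal S$ contributes equally to $r^\sharp$ and $r$. So we may replace $\chi$ by a small bump function which equals $1$ near $\varrho$. Then both distributions are supported in $|p|\le|w|/2$. For $D>0$ and $p\ne0$, Stokes' theorem gives
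\[
\int_\H\chi GQ^{k+1}g_v(p_z(Q))\,d\mu=r(Q)+4\pi\sum_nc_\varrho(n)\Psi_n[h^{\sgn p}]-\int_\H d\chi\wedge\Omega_Q .
\]
Let $v\to\infty$. The left side tends to $r^\sharp$ as a distribution, and the last integral tends to $0$.

The function $t\mapsto h^{\sgn t}(t)$ tends to $0$ locally uniformly. The jumps of its derivatives at $0$ are the numbers $-P_D^{(j)}(0)$, which are polynomials in $D$ independent of $v$. So its piecewise derivatives tend to combinations of the $\delta^{(j)}(t)$ with coefficients in $\R[D]$. By \eqref{e:Psi}, the claim holds on $V\setminus\{0\}$. It extends to $V$ because no nonzero distribution supported at $0$ is homogeneous of degree $k$.

Now multiply \eqref{e:delta} by $e(-D/\tau)=e(-|w|^2/\tau)e(p^2/\tau)$ and take the Fourier transform. The variable $p$ gives a polynomial in $p_\varrho(Y)$ and $1/\tau$. If $a,b\ge0$, the variable $w$ gives a polynomial times $e(\tau|w_0|^2)$, where $w_0=w_\varrho(Y)$. If $b<0$, integrating \eqref{e:gauss} $|b|$ times in $-1/\tau$ gives a multiple of
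\[
w_0^{a-b}\int_0^\tau\Big(\frac1s-\frac1\tau\Big)^{|b|-1}s^{a-b-1}e(s|w_0|^2)\,ds .
\]
The factor in front of the exponential is a polynomial in $s$. So the integral equals $\Lambda(\tau)+\Lambda^*(\tau)e(\tau|w_0|^2)$ with Laurent polynomials $\Lambda$ and $\Lambda^*$. The case $a<0$ is symmetric.

On $\cQ_m$ the nonzero values of $|w_0|$ are bounded below, so the exponential parts sum to a series of the required type. The total sum converges by the proof of Proposition~\ref{p:limit}. Hence the remaining Laurent polynomials, which have bounded degree, sum to a Laurent polynomial.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:crit}]
By Theorem~\ref{t:fourier} and \eqref{e:h}, $C_m(v)$ is a combination of $1$ and $\beta_m(v)$, plus a sum over a discrete set of $t\ge0$ of terms
\begin{equation}\label{e:term}
-4\pi\Sigma_{m,t}[J]\erfc(2\sqrt{\pi v}\,t)+\sqrt v\,\Lambda_t(v)e^{-4\pi vt^2}.
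\end{equation}
Here the $\Lambda_t$ are Laurent polynomials, and the first summand is absent for $t=0$.

Put $v=\tau/2i$. By Proposition~\ref{p:compare}, $\cA'-2\pi im\cA$ is elementary, and by Proposition~\ref{p:analytic} it lies in $\mathcal O$. So its part $\sum_{\nu>0}\Lambda_\nu(\tau)e(\nu\tau)$ is meromorphic at $\infty$ and decays exponentially on $i\R_{>0}$. It therefore vanishes, and it does so term by term.

Let $t>0$ and $\nu=m+t^2>0$. We have shown that \eqref{e:term} is constant in $v$, for a suitably modified $\Lambda_t$. The constant is $0$, as we see by letting $v\to\infty$. The even part of \eqref{e:term} as a function of $\sqrt v$ is $-4\pi\Sigma_{m,t}[J]$. This proves (3).
\end{proof}

\section{Forms of level one}\label{s:one}

Let $\Gamma=\SL_2(\Z)$ and $\varphi=\chi_\Delta$. Here the forms of discriminant $0$ already separate the singularities.

\begin{lem}\label{l:forms}
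Let $q_1,\dots,q_s$ be positive definite real binary quadratic forms of the same discriminant, pairwise inequivalent under $\GL_2(\Z)$. There are an index $i$ and infinitely many primitive $\x\in\Z^2$ with the following property. If $q_j(\y)=q_i(\x)$ with $\y\in\Z^2$, then $j=i$, and $\y$ is the image of $\x$ under an automorphism of $q_i$ in $\GL_2(\Z)$.
\end{lem}

\begin{proof}
Suppose first that some $q_j$ are proportional to rational forms. After a common scaling these are $f_j/\sqrt{|d_j|}$, with $f_j$ primitive integral of discriminant $d_j$. Choose $i$ with $|d_i|$ maximal. By Weber's theorem $f_i$ represents infinitely many primes. Let $f_i(\x)=l$ be a large one.

The equation $f_j(\y)=l\sqrt{d_j/d_i}$ forces $d_j=d_i$. The claim for these $j$ follows, because a prime is represented by at most one $\GL_2(\Z)$-class of a given discriminant, and uniquely up to automorphisms. Any other $q_j$ takes values in $\Q/\sqrt{|d_i|}$ on at most two rational lines. These values lie in at most two square classes, so only finitely many $l$ are excluded.

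Now suppose that no $q_j$ is proportional to a rational form. Expand $q_j(\y)=q_i(\x)$ in a $\Q$-basis of the span of all coefficients. The rational components of $q_j$ have no common zero in $\mathbb P^1(\C)$. Indeed, a rational zero contradicts positivity, and an irrational one makes them proportional. So these equations define a variety which is finite over the $\x$-plane.

A component of degree one is the graph of a polynomial map $g$ over $\Q$ with $q_j\circ g=q_i$. By positivity $g$ is linear, and $\det g=\pm1$. The rational points of the other components project to a thin set, and thin sets have density zero in $\Z^2$ \cite[\S3.4]{Se}.

The lattices $g^{-1}\Z^2$, for all $j$ and all such $g$, form a finite family of lattices of covolume one. We claim that one of them is not covered by the others. At a prime $l$ their distinct completions are distinct vertices of the Bruhat--Tits tree. Choose a leaf of the subtree they span. It meets all the other completions inside one sublattice of index $l$, so it contains a vector lying in none of them. Keep only the lattices with this completion and go on to the next prime. The claim follows by approximation.

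Changing $i$, we may assume that this lattice is $\Z^2$. Then a set of primitive $\x$ of positive density avoids all the other lattices and all the thin sets. For these $\x$, any solution is $\y=g\x$ with $g\in\GL_2(\Z)$, and hence $j=i$.
\end{proof}

\begin{lem}\label{l:sep}
Let $U_\varrho(w)$, $\varrho\in\H$, be a fixed power of $|w|$ times a trigonometric polynomial in $\arg w$. Suppose that $U_\varrho(w_\varrho(Q))$ is $\Gamma$-invariant and vanishes for $\varrho$ outside finitely many orbits. If $\Sigma_{0,t}[U]=0$ for all $t>0$, then $U_\varrho(w)+U_{-\bar\varrho}(\bar w)=0$ for all $\varrho$.
\end{lem}

\begin{proof}
The involution
\begin{equation}\label{e:inv}
(\varrho,[a,b,c])\mapsto(-\bar\varrho,[a,-b,c])
\end{equation}
preserves $D$, $p$ and $\chi_\Delta$, and it conjugates $w$. So the symmetrized family $U^*_\varrho(w)=U_\varrho(w)+U_{-\bar\varrho}(\bar w)$ satisfies the same hypothesis.

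The forms with $D=0$ and $p>0$ are $Q(z)=j(cz+d)^2$ with $j\ge1$ and $(c,d)$ primitive. For them $\chi_\Delta(Q)=(\frac\Delta j)$ and $p_\varrho(Q)=jq_\varrho(c,d)$, where $q_\varrho(c,d)=|c\varrho+d|^2/\Im\varrho$. By induction on the discrete set of values $t$, the subsums with $j=1$ vanish.

If $U^*\ne0$, apply Lemma~\ref{l:forms} to the classes of the $q_\varrho$ with $U^*_\varrho\neq0$. For $t=q_i(\x)$ all terms of the subsum agree up to positive weights. So a nonzero $U^*_\varrho$ vanishes in infinitely many directions $\arg w=2\arg(c\varrho+d)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
For $k=0$ we may subtract a multiple of the non-holomorphic Eisenstein series $E_2^*$, whose lift is a harmonic Maass form by \cite{ANS} or Remark~\ref{r:fourier}. So we may assume that Theorem~\ref{t:crit} applies.

If \eqref{e:star} holds, then \eqref{e:inv} gives $\vartheta_n=-\vartheta_n$ for all $n$. Conversely, suppose that $\Sigma_{0,t}[J]=0$ for all $t>0$. Apply Lemma~\ref{l:sep} to $J_\varrho(w,|w|)$. Since the $\phi_n$ do not vanish on the cone, we get $Z_{\varrho,n}(w)=-Z_{-\bar\varrho,n}(\bar w)$ for all $n$. This is \eqref{e:star}. Parts (1) and (2) now follow from Theorem~\ref{t:crit}.

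Under the condition in (3), the involution gives $R(G,\tau)=0$, so the lift is harmonic. Conversely, let the lift be harmonic. The constant coefficient of $R(G,\tau)$ is then harmonic and exponentially decaying, hence zero. Differentiating in $v$, we see that each term \eqref{e:term} with $m=0$ vanishes separately. As before, this gives \eqref{e:star}.

Let $n_0$ be the least $n$ such that some $c_\varrho(n)$ is nonzero, and suppose that $n_0<0$. By \eqref{e:Psi}, the coefficient of $v^{k-n_0-1}$ in $\Lambda_t$ is a nonzero multiple of $\Sigma_{0,t}[c_\varrho(n_0)w^{n_0}]$. Lemma~\ref{l:sep} gives $c_\varrho(n_0)w^{n_0}+c_{-\bar\varrho}(n_0)\bar w^{n_0}=0$ for all $\varrho$, a contradiction. So $c_\varrho(n)=0$ for $n<0$, and by \eqref{e:star} also for $n>0$.
\end{proof}

\section{The mean square of the traces}\label{s:var}

We return to general $\Gamma$ and $\varphi$. Together with Theorem~\ref{t:B}(2), the following result proves Theorem~\ref{t:C}.

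\begin{thm}
Let $G\in\mathcal P^0$ with $c_\varrho(0)=0$ for all $\varrho$. Then $X^{-\lambda}\sum_{D\le X}|\tr(G,D)|^2$ has a finite limit as $X\to\infty$.
\end{thm}

\begin{proof}
We may assume that $\overline\Gamma$ is torsion free. Let $\phi\in C_c^\infty(0,\infty)$ and $\psi=\phi(D)r$. Put $T=v^{-1/2}$ and
\[
N_v(\psi)^2=\int_0^1|\theta_\varphi(n_ua_v,\psi)|^2du=v^\lambda\sum_D|\tr(G,D)\phi(Dv)|^2 .
\]
It suffices to show that $N_v(\psi)$ converges as $v\to0$, for every $\phi$. Indeed, the limiting measure on $(0,\infty)$ is then homogeneous, hence a multiple of $t^{\lambda-1}dt$, and dyadic summation gives the theorem.

Let $\psi^K$ be the Schwartz function obtained by replacing $\sgn(p_\varrho)$ by $s_0(Kp_\varrho)$ in \eqref{e:r}. By Lemma~\ref{l:est}(2), $N_v(\psi-\psi^{T^2})\to0$.

The distribution $r^\sharp$ annihilates every function $\phi(D)e(tD)$, because $w^{k+1}$ has angular mean zero. So do the distributions \eqref{e:delta}, and the products of $r_\varrho$ with functions of $p_\varrho$, because $c_\varrho(0)=0$. Hence $\int\psi^Ke(tD)\,dQ=0$ for all real $t$, and thus $\W(g)\psi^K(0)=0$ for all $g$.

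It follows that $\theta_\varphi(g,\psi^K)$ is bounded. Long closed horocycles equidistribute in the unit tangent bundle of $\Gamma_1(N)\backslash\H$ \cite{Sa}. So $N_v(\psi^K)$ converges for each fixed $K$. It remains to show that $\psi'=\psi^{T^2}-\psi^K$ satisfies $\lim_{K\to\infty}\limsup_{v\to0}N_v(\psi')=0$.

Write $u=a/c+\delta$ with $c\le T$ and $|\delta|\le1/(cT)$. Then $n_ua_v=\gamma n_{-d/c}g$ with $\gamma\in\Mp_2(\Z)$ and $g=a_{T^2/c^2}S^{-1}n_{\delta/v}$. The point $gi$ has imaginary part
\[
v'=\frac v{c^2(\delta^2+v^2)}\ge\frac12,\qquad\text{and}\qquad\int_{|\delta|\le1/cT}\sqrt{v'}\,d\delta\ll\frac{\log(2T/c)}{cT}.
\]
By Lemma~\ref{l:est}(1), $\W(g)\psi'(Y)\ll v'^{1/4}\mathsf m(Y)$ on $N_0^{-1}\cQ$, where
\[
\mathsf m(Y)=\min\Big(\sum_\varrho(1+|Y|)^{-1}(1+|w_\varrho(Y)|)^{-3},\ T^B(1+|Y|)^{-10}\Big).
\]
The second bound, with some fixed $B$, comes from the Schwartz seminorms of $\psi'$. We treat each of the finitely many $\varphi_\gamma$ separately and extend the sum over $d$ to all residues modulo $N_0^2c$. This gives
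\[
N_v(\psi')^2\ll\frac1T\sum_{c\le T}\log\frac{2T}c\sum_{D(Y)-D(Y')\in c\Z}\mathsf m(Y)\mathsf m(Y').
\]
By the divisor bound, the terms with $D(Y)\ne D(Y')$ contribute $O(T^{\eps-1})$.

A quadric $D(Y)=m$ contains $O(R^2)$ lattice points with $|w_\varrho|\le R$ for $R\ge1$, uniformly in $m$. Hence $\sum_{D(Y')=m}\mathsf m(Y')\ll(1+|m|)^{-1/2}$. Further, $\sum_Y\mathsf m(Y)(1+|D(Y)|)^{-1/2}$ is bounded independently of $T$, as one sees by separating the cases $|w_\varrho|\le|p_\varrho|/2$ and $|w_\varrho|>|p_\varrho|/2$. So the terms with $D(Y)=D(Y')$ have a fixed summable majorant.

Those with $c\le\eps T$ contribute $O(\eps\log(1/\eps))$. For $c>\eps T$ the formula for $g$ gives the additional bound $\W(g)\psi'(Y)\ll_\eps\|\psi'\|_1\ll1/K$. Dominated convergence finishes the proof.
\end{proof}

\begin{thebibliography}{BFIL}
\bibitem[ABS]{ABS} C. Alfes-Neumann, K. Bringmann and M. Schwagenscheidt, \emph{On the rationality of cycle integrals of meromorphic modular forms}, Math. Ann. 376 (2020); arXiv:1810.00612.
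\bibitem[ANS]{ANS} C. Alfes-Neumann and M. Schwagenscheidt, \emph{Shintani theta lifts of harmonic Maass forms}, Trans. Amer. Math. Soc. 374 (2021); arXiv:1712.04491.
\bibitem[BDE]{BDE} K. Bringmann, N. Diamantis and S. Ehlen, \emph{Regularized inner products and errors of modularity}, Int. Math. Res. Not. (2017).
\bibitem[BGK]{BGK} K. Bringmann, P. Guerzhoy and B. Kane, \emph{Shintani lifts and fractional derivatives for harmonic weak Maass forms}, Adv. Math. 255 (2014).
\bibitem[BK]{BK} K. Bringmann and B. Kane, \emph{Polar harmonic Maass forms and their applications}, arXiv:1606.00640.
\bibitem[BCD]{BCD} R. Bruggeman, Y. Choie and N. Diamantis, \emph{Holomorphic automorphic forms and cohomology}, Mem. Amer. Math. Soc. 253 (2018).
\bibitem[BF]{BF} J. H. Bruinier and J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. 125 (2004).
\bibitem[BFIL]{BFIL} J. H. Bruinier, J. Funke, \"O. Imamo\=glu and Y. Li, \emph{Modularity of generating series of winding numbers}, Res. Math. Sci. 5 (2018); arXiv:1711.08907.
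\bibitem[GKZ]{GKZ} B. Gross, W. Kohnen and D. Zagier, \emph{Heegner points and derivatives of $L$-series II}, Math. Ann. 278 (1987).
\bibitem[LZ]{LZ} Y. Li and S. Zemel, \emph{Shintani lifts of nearly holomorphic modular forms}, arXiv:2012.08280.
\bibitem[LRS]{LRS} W. Luo, Z. Rudnick and P. Sarnak, \emph{The variance of arithmetic measures associated to closed geodesics on the modular surface}, J. Mod. Dyn. 3 (2009).
\bibitem[Sa]{Sa} P. Sarnak, \emph{Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series}, Comm. Pure Appl. Math. 34 (1981).
\bibitem[Se]{Se} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.
\bibitem[Sh]{Sh} T. Shintani, \emph{On construction of holomorphic cusp forms of half integral weight}, Nagoya Math. J. 58 (1975).
\bibitem[Vi]{Vi} M.-F. Vign\'eras, \emph{S\'eries th\^eta des formes quadratiques ind\'efinies}, in: Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, 1977.
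\bibitem[Zw]{Zw} S. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Utrecht, 2002.
\end{thebibliography}

\end{document}
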